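\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dstab}{dstab}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\def\k{\mathrm{k}}
\def\H{\widetilde H}

\begin{document}

\title[Depth functions of edge ideals]{Which functions are depth functions of edge ideals?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a non-increasing function which takes the value $0$ for the first time at $N\ge 2$. We prove that there is a connected graph $G$ with $\depth S/I(G)^t=f(t)$ for all $t$ whenever
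$$f(t)>N-2t \quad\text{for all } t<N,$$
and that there is no such graph unless $3f(t)\ge N-2t+2$ for all $t<N$. Both inequalities are sharp. We give counterparts for bipartite graphs and for an arbitrary limit. It follows that $\dstab I(G)\le 3\depth S/I(G)$ for every graph. For a connected non-bipartite graph, depth $1$ at the $t$th power forces depth $0$ at the $(2t+1)$st power, and this exponent is optimal for $t\ge2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

The depth function $t\mapsto\depth S/I^t$ of a homogeneous ideal $I$ in $S=\k[x_1,\ldots,x_n]$ is eventually constant, by a theorem of Brodmann \cite{Br}. Herzog and Hibi \cite{HH} asked which functions arise in this way. Ha, Nguyen, Trung and Trung \cite{HNTT} showed that every convergent function with non-negative integer values does, already for monomial ideals. This paper treats the same question for edge ideals of graphs.

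For a simple graph $G$ on $\{1,\ldots,n\}$, let $I(G)\subseteq S$ be generated by the products $x_ix_j$ over the edges of $G$, and put $d_t(G)=\depth S/I(G)^t$. The \emph{index of stability} of a convergent function $f$ is the least $N\ge1$ such that $f$ is constant on $[N,\infty)$. For $f(t)=d_t(G)$ it is written $\dstab I(G)$. Trung \cite{T} proved that the limit of $d_t(G)$ is the number of bipartite components of $G$, and Lam, Trung and Trung \cite{LTT} computed $\dstab I(G)$. The whole function was found for paths in \cite{BC}, and for cycles and starlike trees by Minh, Trung and Vu \cite{MTV}, who also observed that a single drop can be arbitrarily large.

Recently Wang and Lu \cite{WL} expressed $d_t(G)$ through the depths of first powers for induced subgraphs, and deduced that it is always non-increasing. They raised the converse question of which non-increasing functions occur, and pointed out that $(1,1,0,0,\ldots)$ does not. Restrictions of this kind first appeared in work of Hien, Lam and Trung \cite{HLT}. They showed for connected non-bipartite graphs that $d_1=1$ implies $d_2=0$ and that $d_2=1$ implies $d_5=0$, and suggested that $d_t=1$ might always imply $d_{t+3}=0$.

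Our main result says that, up to a factor of $3$, there is exactly one restriction besides monotonicity, and that it is linear.

\begin{thm}\label{main}
Let $f\colon\mathbb Z_{>0}\to\mathbb Z_{\ge0}$ be non-increasing with limit $0$ and index of stability $N\ge2$.
\begin{enumerate}
\item If $f(t)>N-2t$ for all $t<N$, then there is a connected graph $G$ such that $d_t(G)=f(t)$ for all $t\ge1$, over every field.
\item If $f$ is the depth function of an edge ideal, then $3f(t)\ge N-2t+2$ for all $t<N$.
\end{enumerate}
\end{thm}

The condition in (1) holds automatically for $t\ge N/2$. So the second half of the depth function of an edge ideal is an arbitrary non-increasing function, while the first half must lie above a line. Both parts are sharp, in the following sense.

\begin{thm}\label{sharp}
Let $v\ge1$.
\begin{enumerate}
\item Let $3\le t<N$. There is a connected graph $G$ with $d_t(G)=\cdots=d_{N-1}(G)=v$ and $d_N(G)=0$ if and only if $N\le 2t+\max(v,2)-1$.
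\item For every $t\ge2$ there is a connected non-bipartite graph $G$ with $d_t(G)=v$ and $\dstab I(G)=2t+3v-2$.
\end{enumerate}
\end{thm}

Taking $v=1$, we see that for connected non-bipartite graphs $d_t=1$ implies $d_{2t+1}=0$, and that $2t+1$ cannot be lowered for any $t\ge2$. This extends the case $t=2$ of \cite{HLT} and shows that the exponent $t+3$ fails for every $t\ge3$.

\begin{exm}
The sequence $(9,6,6,3,1,1,1,1,0,\ldots)$ is the depth function of an edge ideal by Theorem \ref{main}(1). The sequence $(9,6,1,1,1,1,1,1,0,\ldots)$ is not, since Theorem \ref{main}(2) fails at $t=3$.
\end{exm}

The freedom in the second half comes from odd cycles. For connected bipartite graphs, whose limit depth is $1$, the term $2t$ is replaced by $t$.

\begin{thm}\label{main_bip}
Let $f$ be non-increasing with limit $1$ and index of stability $N\ge2$.
\begin{enumerate}
\item If $f(t)-1\ge2(N-t)$ for all $t<N$, then $f$ is the depth function of a connected bipartite graph, over every field.
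\item If $f$ is the depth function of a connected graph, then $3(f(t)-1)\ge N-t$ for $2\le t<N$, and $3(f(1)-1)\ge N-2$.
\end{enumerate}
\end{thm}

The path on $n$ vertices has $d_t=\max(\lceil (n-t+1)/3\rceil,1)$ and $N=n-2$ by \cite{BC,MTV}. It gives equality in the first inequality of (2) whenever $3$ divides $n-t+1$. For arbitrary graphs we obtain the following.

\begin{cor}\label{main_all}
Let $f$ be non-increasing with limit $\ell$ and index of stability $N\ge2$. For $f$ to be the depth function of an edge ideal, it is sufficient that $f(t)-\ell>N-2t$ for all $t<N$, and necessary that $4(f(t)-\ell)>N-2t$ for all $t<N$. Moreover, every graph $G$ satisfies
$$\dstab I(G)\le 3\depth S/I(G).$$
\end{cor}

The last bound does not involve the number of vertices, and paths show that the constant $3$ is optimal. We stress that these results do not decide every function. If $f$ satisfies the condition of Theorem \ref{main}(2) but not that of (1), it may or may not be a depth function; Theorem \ref{sharp} gives examples of both kinds.

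The proofs go as follows.
\begin{enumerate}
\item We restate the formula of \cite{WL} as an optimization over \emph{witnesses}. A witness is a set of vertices together with a non-zero homology group of the part of the graph that it does not dominate. It has a cost and a value.
\item To realize $f$, we take one disjoint union of triangles and points for each value of $f$, and join these graphs to one another. Further vertices force every useful witness to contain one of them. A witness that meets a second one turns out to be too expensive to matter.
\item For the necessary conditions, we show that the value of a witness can always be lowered while a suitable potential grows by at most $2$. This is a homological version of the classical way of connecting a dominating set \cite{DM}, in the spirit of Meshulam's bounds for independence complexes \cite{Me}.
\end{enumerate}

Section \ref{sec_pre} contains the background and introduces witnesses. The constructions are in Section \ref{sec_real}. The necessary conditions and Theorem \ref{sharp} are proved in Section \ref{sec_bound}.

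\section{Preliminaries}\label{sec_pre}

All graphs are finite and simple, and homology is taken with coefficients in the field $\k$.

\subsection{Graphs} For $D\subseteq V(G)$, we write $G[D]$ for the induced subgraph, $N(D)$ for the set of vertices with a neighbour in $D$, and $N[D]=D\cup N(D)$. The set $D$ is \emph{dominating} if $N[D]=V(G)$. By the components of $D$ we mean those of $G[D]$. Let $b(D)$ be the number of bipartite components, isolated vertices included, and $q(D)$ the number of non-bipartite ones. Put $b(G)=b(V(G))$.

\subsection{Joins} Let $Q$ be a connected graph and $T\subseteq V(Q)$ a set of even size. A \emph{$T$-join} is a set of edges whose vertices of odd degree are exactly those of $T$. Following Frank \cite{F}, let
$$\mu(Q)=\max_{|T|\text{ even}}\ \min\{|J| \mid J\text{ is a $T$-join of }Q\}.$$
For a disconnected graph, $\mu$ is the sum over the components. We write $\mu(D)$ for $\mu(G[D])$.

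\begin{lem}\label{lem_mu}
Let $Q$ be a connected graph.
\begin{enumerate}
\item If $Q-x$ has components $Q_1,\ldots,Q_p$, then $\mu(Q)\le p+\sum_i\mu(Q_i)$.
\item Let $xy$ be an edge such that $Q'=Q-x-y$ is connected and contains a neighbour of $x$ and a neighbour of $y$. Then $\mu(Q)\le\mu(Q')+1$.
\item Let $Z_1,\ldots,Z_p$ be disjoint sets of vertices, with no edge between two of them, whose union is not $V(Q)$. Then $\mu(Q)\ge\sum_i\lceil |Z_i|/2\rceil$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ have even size. For (1), choose an edge from $x$ to $Q_i$ for each $i$ with $|T\cap V(Q_i)|$ odd. The parity at $x$ is then correct. What remains in each $Q_i$ is to find a join for a set of even size.

For (2), choose the edge $xy$ if $x,y\in T$. If only one of $x,y$ lies in $T$, choose an edge from it to $Q'$. Then finish with a join in $Q'$.

For (3), let $T$ be the union of the $Z_i$, with one further vertex if this is needed to make $|T|$ even. A $T$-join covers $Z_i$, so at least $\lceil|Z_i|/2\rceil$ of its edges meet $Z_i$. No edge meets two of these sets.
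\end{proof}

In particular, a triangle has $\mu=1$ and a star with $c$ edges has $\mu=c$. Applying (3) to each component gives
\begin{equation}\label{eq_ind}
\mu(D)\ge|A|\quad\text{for every independent set $A$ of non-isolated vertices of }G[D].
\end{equation}
Hence $\mu(D)\ge q(D)$.

\subsection{Independence complexes} Let $\Ind(H)$ be the complex of independent sets of a graph $H$. Note that $\H_{-1}(\Ind(H))\ne0$ exactly when $H$ has no vertices. If $H$ has an isolated vertex, then $\Ind(H)$ is a cone and has no reduced homology. The independence complex of a disjoint union is the join of the two complexes, so its homology is given by the K\"unneth formula. The next lemma is standard.

\begin{lem}\label{lem_filtration}
Let $P\subseteq V(H)$ and assume that $\H_{j-1}(\Ind(H))\ne0$. Then there is an independent set $\sigma\subseteq P$ such that
$$\H_{j-|\sigma|-1}\big(\Ind(H-P-N(\sigma))\big)\ne0.$$
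\end{lem}
\begin{proof}
Filter the augmented chain complex of $\Ind(H)$ by the number of vertices that a face has in $P$. The $m$th quotient is the direct sum, over the independent $m$-subsets $\sigma$ of $P$, of the augmented chain complexes of $\Ind(H-P-N(\sigma))$ shifted by $m$. One of these summands has homology in degree $j-1$.
\end{proof}

\subsection{Depth of powers} We rely on the following result of Wang and Lu \cite[Theorem 1.1]{WL}. The graph without vertices has $d_1=0$.

\begin{thm}\label{thm_WL}
For every graph $G$ and every $t\ge1$,
$$d_t(G)=\min\{b(U)+d_1(G-N[U])\},$$
where $U$ runs over the subsets of $V(G)$, possibly empty, such that $G[U]$ has no isolated vertices and $\mu(U)\le t-1$.
\end{thm}

\begin{defn}
A \emph{witness} of $G$ is a pair $w=(D,j)$, with $D\subseteq V(G)$ and $j\ge0$, such that $\H_{j-1}(\Ind(G-N[D]))\ne0$. Its \emph{cost} and its \emph{value} are
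$$\cost(w)=\mu(D),\qquad \val(w)=b(D)+j.$$
\end{defn}

Thus a witness has $j=0$ if and only if $D$ is dominating.

\begin{lem}\label{lem_witness}
The number $d_t(G)$ is the least value of a witness of cost at most $t-1$.
\end{lem}
\begin{proof}
By Hochster's formula \cite[Theorem 5.3.8]{BH}, $d_1(R)$ is the least number $|F|+j$ such that $F$ is independent in $R$ and $\H_{j-1}(\Ind(R-N[F]))\ne0$. Apply this to $R=G-N[U]$ in Theorem \ref{thm_WL} and put $D=U\cup F$. Then $\mu(D)=\mu(U)$ and $b(D)=b(U)+|F|$. Every witness arises in this way, with $F$ the set of isolated vertices of $G[D]$.
\end{proof}

Since $\lim_t d_t(G)=b(G)$ by \cite{T}, every witness has value at least $b(G)$. Also, $\dstab I(G)-1$ is the least cost of a witness of value $b(G)$.

Let $G_1,\ldots,G_m$ be the components of $G$. By the K\"unneth formula, the witnesses of $G$ are obtained by choosing a witness in each $G_i$, and costs and values add. Therefore
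\begin{equation}\label{eq_union}
d_t(G)=\min\Big\{\sum_i d_{t_i}(G_i) \Bigm| t_i\ge1,\ \sum_i(t_i-1)=t-1\Big\},
\end{equation}
\begin{equation}\label{eq_union_dstab}
\dstab I(G)-1=\sum_i(\dstab I(G_i)-1).
\end{equation}

\section{Graphs with a prescribed depth function}\label{sec_real}

In this section $f$ is non-increasing with index of stability $N\ge2$. Let $v_0>\cdots>v_r$ be its values, and let $c_i+1$ be the first argument at which $f$ equals $v_i$. Then $r\ge1$,
$$0=c_0<c_1<\cdots<c_r=N-1,\qquad f(t)=\min\{v_i\mid c_i\le t-1\}.$$
By Lemma \ref{lem_witness}, a graph $G$ has depth function $f$ as soon as the following two conditions hold.
\begin{enumerate}
\item[(A)] For each $i$ there is a witness of cost $c_i$ and value $v_i$.
\item[(B)] For each witness $w$ there is an $i$ with $\cost(w)\ge c_i$ and $\val(w)\ge v_i$.
\end{enumerate}

Let $(A_0,\ldots,A_r)$ be a list of disjoint non-empty sets of vertices of a graph $C$. To \emph{guard} this list means to add, for every $u=(u_0,\ldots,u_r)\in A_0\times\cdots\times A_r$, a set $X_u$ of $v_0$ new vertices, each with neighbourhood $\{u_0,\ldots,u_r\}$. Every new vertex has exactly one neighbour in each $A_i$. The point of this operation is that it removes homology from the problem and forces a choice among the $A_i$.

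\begin{lem}\label{lem_guard}
Let $G$ be obtained from $C$ by guarding one or more lists, and let $w$ be a witness of $G$ with $\val(w)<v_0$. Then there is a set $D\subseteq V(G)$ with $\mu(D)=\cost(w)$ and $b(D)=\val(w)$ which contains at least one member of each list.
\end{lem}
\begin{proof}
Let $w=(D_0,j)$ and $H=G-N[D_0]$. Apply Lemma \ref{lem_filtration} with $P=V(H)\cap V(C)$, and let $\sigma$ be the resulting set. The graph $H-P-N(\sigma)$ consists of new vertices, so it has no edges. Its independence complex has non-zero reduced homology. Hence this graph is empty and $|\sigma|=j$.

Put $D=D_0\cup\sigma$. The vertices of $\sigma$ are isolated in $G[D]$, so $\mu(D)=\cost(w)$ and $b(D)=\val(w)$. Moreover, every new vertex lies in $N[D]$.

Suppose that $D$ contains no member of some list $(A_0,\ldots,A_r)$. Choose $u_i\in A_i\setminus D$ for all $i$. The vertices of $X_u$ have no neighbour in $D$, so they belong to $D$ and are isolated in $G[D]$. This gives $b(D)\ge v_0$, a contradiction.
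\end{proof}

We begin with the limit $0$.

\begin{thm}\label{thm_real}
Assume that $v_r=0$ and that $f(t)>N-2t$ for all $t<N$. Then $f$ is the depth function of a connected graph, over every field.
\end{thm}
\begin{proof}
At $t=c_i+1$ the hypothesis reads
\begin{equation}\label{eq_hyp}
2c_i+v_i\ge c_r,
\end{equation}
and this inequality is trivial for $i=r$. Let $C_i$ be the disjoint union of $c_i$ triangles and $v_i$ isolated vertices. Each $C_i$ is non-empty. Let $C$ be obtained from the disjoint union of $C_0,\ldots,C_r$ by adding all edges between $C_i$ and $C_k$ for $i\ne k$. Let $G$ be obtained from $C$ by guarding the list $(V(C_0),\ldots,V(C_r))$. Then $G$ is connected.

Each $V(C_i)$ is dominating in $G$. So $(V(C_i),0)$ is a witness of cost $c_i$ and value $v_i$, which proves (A).

For (B), let $w$ be a witness. If $\val(w)\ge v_0$, take $i=0$. Otherwise, let $D$ be given by Lemma \ref{lem_guard}, and let $V(C_i)\subseteq D$.

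\smallskip
\noindent\textbf{Case 1.} $D\cap V(C)=V(C_i)$. Then $G[D]$ is obtained from $C_i$ by attaching leaves. Hence $b(D)=v_i$ and $\mu(D)\ge q(D)=c_i$.

\smallskip
\noindent\textbf{Case 2.} $D$ contains a vertex of $C_k$ for some $k\ne i$. This vertex is adjacent to all of $C_i$, and $V(C_i)$ is dominating, so $G[D]$ is connected. Apply Lemma \ref{lem_mu}(3) to the components of $C_i$. Together with \eqref{eq_hyp}, it gives
$$\mu(D)\ge 2c_i+v_i\ge c_r.$$
Since $\val(w)\ge0=v_r$, condition (B) holds with the index $r$.
\end{proof}

In a bipartite graph a vertex can be joined to only one side of $C_i$. We therefore put isolated vertices on both sides and guard the two sides separately.

\begin{thm}\label{thm_real_bip}
Assume that $v_r=1$ and that $f(t)-1\ge2(N-t)$ for all $t<N$. Then $f$ is the depth function of a connected bipartite graph, over every field.
\end{thm}
\begin{proof}
By hypothesis we can write $v_i-1=a_i+b_i$ with $a_i,b_i\ge c_r-c_i$; here $a_r=b_r=0$. Let $C_i$ consist of a star with centre $z_i$ and a set $L_i$ of $c_i$ leaves, together with two sets $A_i'$ and $B_i'$ of $a_i$ and $b_i$ isolated vertices. Put
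$$A_i=L_i\cup A_i',\qquad B_i=\{z_i\}\cup B_i'.$$
These sets are non-empty, because $|A_i|=c_i+a_i\ge c_r\ge1$. Let $C$ be obtained from the disjoint union of the $C_i$ by adding all edges between $A_i$ and $B_k$ for $i\ne k$. Let $G$ be obtained from $C$ by guarding both $(A_0,\ldots,A_r)$ and $(B_0,\ldots,B_r)$. The graph $G$ is bipartite.

Each $V(C_i)$ is dominating in $G$, and $(V(C_i),0)$ has cost $c_i$ and value $v_i$. This proves (A). It also shows that $G$ is connected, since $C_r$ is a star.

For (B), we may again assume that $\val(w)<v_0$. Let $D$ be given by Lemma \ref{lem_guard}, and let $A_i\subseteq D$. Since $\val(w)\ge b(G)=v_r$, we are done whenever $\mu(D)\ge c_r$.

\smallskip
\noindent\textbf{Case 1.} $D$ meets $B_k$ for some $k\ne i$. Then no vertex of $A_i$ is isolated in $G[D]$, and \eqref{eq_ind} gives $\mu(D)\ge c_i+a_i\ge c_r$.

\smallskip
In the remaining cases the member of the second list contained in $D$ is $B_i$, so $V(C_i)\subseteq D$.

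\smallskip
\noindent\textbf{Case 2.} $D$ meets $A_k$ for some $k\ne i$. Then $L_i\cup B_i'$ is an independent set of non-isolated vertices of $G[D]$. Hence $\mu(D)\ge c_i+b_i\ge c_r$.

\smallskip
\noindent\textbf{Case 3.} $D\cap V(C)=V(C_i)$. Then $G[D]$ is obtained from $C_i$ by attaching leaves. Hence $b(D)=v_i$, and $\mu(D)\ge|L_i|=c_i$.
\end{proof}

A single edge has $d_t=1$ for all $t$. By \eqref{eq_union}, adding $\ell$ disjoint edges to a graph raises its depth function by $\ell$. So Theorem \ref{thm_real} gives the sufficient condition in Corollary \ref{main_all}. We record three special cases.

\begin{cor}\label{cor_universal}
Let $g$ be non-increasing with index of stability $L\ge2$.
\begin{enumerate}
\item If $g(1)>g(2)>\cdots>g(L)$, then $g$ is the depth function of an edge ideal.
\item There is a graph $G$ with $d_{L+t}(G)=g(t)$ for all $t\ge1$.
\item For every $T\ge1$ there is a connected graph $G$ with $d_t(G)=g(t)+T$ for all $t\le T$.
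\end{enumerate}
\end{cor}
\begin{proof}
In (1) we have $g(t)-g(L)\ge L-t>L-2t$. For (2), take $f(t)=g(1)+2L$ for $t\le L$ and $f(t)=g(t-L)$ for $t>L$; then $N=2L$. For (3), take $f(t)=g(t)+T$ for $t\le T$ and $f(t)=0$ for $t>T$; then $N=T+1$.
\end{proof}

\section{Bounds for the index of depth stability}\label{sec_bound}

We now show how to lower the value of a witness at a controlled cost. The \emph{potential} of $w=(D,j)$ is
$$\pi(w)=\mu(D)+b(D)+q(D)+j=\cost(w)+q(D)+\val(w).$$
If $D\ne\emptyset$, then $\cost(w)\le\pi(w)-1$.

\begin{lem}\label{lem_enlarge}
Let $w=(D,j)$ be a witness, $H=G-N[D]$ and $x\notin D$. Suppose that $x$ has neighbours in exactly $p$ components of $D$, and that $p_0$ of them are bipartite. Then there is an independent set $\sigma\subseteq N(x)\cap V(H)$, non-empty if $x\in V(H)$, such that
$$w'=(D\cup\{x\}\cup\sigma,\ j-|\sigma|)$$
is a witness. It satisfies $\pi(w')\le\pi(w)+1$ and
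\begin{equation}\label{eq_val}
\val(w')=\val(w)-p_0-|\sigma|+\delta,
\end{equation}
where $\delta=1$ if the component containing $x$ is bipartite, and $\delta=0$ otherwise.

In particular, $\val(w')\le\val(w)$. The inequality is strict if $p\ge2$ and $p_0\ge1$, or if $p\ge1$ and $\sigma\ne\emptyset$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem_filtration} with $P=N(x)\cap V(H)$. If $x\in V(H)$, then $x$ is isolated in $H-P$; so $\sigma\ne\emptyset$, and $x\in N(\sigma)$. In all cases
$$H-P-N(\sigma)=G-N[D\cup\{x\}\cup\sigma],$$
so $w'$ is a witness.

The component containing $x$ consists of $x$, of $p$ components of $D$, and of the vertices of $\sigma$, which are leaves. This gives \eqref{eq_val}. By Lemma \ref{lem_mu}(1), $\mu$ grows by at most $p+|\sigma|$. The number of components changes by $1-p$, and $j$ changes by $-|\sigma|$. Hence $\pi$ grows by at most $1$.

The last assertions follow from \eqref{eq_val}, because $p+|\sigma|\ge1$, and $\delta=0$ when $p_0<p$.
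\end{proof}

We call $w'$ an \emph{enlargement} of $w$ at $x$. An enlargement of a witness $(\emptyset,j)$ has a star as its vertex set.

\begin{lem}\label{lem_descent}
Let $G$ be connected, and let $w=(D,j)$ be a witness with $D\ne\emptyset$ and $\val(w)>b(G)$. Then there is a witness $w'=(D',j')$ with $D'\supseteq D$ such that
$$\val(w')<\val(w)\quad\text{and}\quad\pi(w')\le\pi(w)+2.$$
Moreover, if $q(D)=0<q(D')$, then $\pi(w')-\pi(w)<2(\val(w)-\val(w'))$.
\end{lem}
\begin{proof}
Let $H=G-N[D]$. We distinguish three cases.

\smallskip
\noindent\textbf{Case 1.} $j>0$. Since $G$ is connected, some $x\in V(H)$ has a neighbour $y\in N(D)\setminus D$. Enlarge at $x$, and stop if the value drops. Otherwise we have added a new component consisting of one edge at $x$. Now $y$ has neighbours in this bipartite component and in another one. So an enlargement at $y$ lowers the value.

\smallskip
\noindent\textbf{Case 2.} $j=0$ and $D$ is disconnected. As $\val(w)>0$, the set $D$ has a bipartite component $B$. Take a shortest path from $B$ to $D\setminus B$. Its inner vertices lie outside $D$. It has one or two of them, because a vertex at distance two from $B$ lies in $N[D\setminus B]$.

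If there is one inner vertex, an enlargement at it lowers the value. Otherwise let $x,y$ be the inner vertices, with $x$ adjacent to $B$. Enlarge at $x$, and stop if the value drops. If it does not, then $B\cup\{x\}$ is a bipartite component, and an enlargement at $y$ lowers the value.

\smallskip
\noindent\textbf{Case 3.} $j=0$ and $D$ is connected. Then $\val(w)=1$, so $G[D]$ is bipartite and $G$ is not. Colour $G[D]$ properly with two colours. For each vertex outside $D$, choose a neighbour in $D$ and give the vertex the opposite colour. Some edge of $G$ is monochromatic. Let $D'$ be obtained by adding its ends to $D$.

Then $D'$ is connected, dominating and non-bipartite, so $w'=(D',0)$ has value $0$. One or two vertices were added, and parts (1) and (2) of Lemma \ref{lem_mu} give $\mu(D')\le\mu(D)+1$. Hence $\pi(w')\le\pi(w)+1$.

\smallskip
The last assertion is clear if $\pi(w')\le\pi(w)+1$. So assume that two enlargements were made and that $q(D)=0<q(D')$. The first enlargement kept the value, so it created no odd cycle. The second one therefore has $p_0=p\ge2$ and $\delta=0$. By \eqref{eq_val}, it lowers the value by at least $2$.
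\end{proof}

If $D=\emptyset$, we first make one enlargement. Thus, in a connected graph, every witness $w$ with $\val(w)>b(G)$ leads to a witness $w'$ with
\begin{equation}\label{eq_step}
\val(w')<\val(w),\qquad \pi(w')\le\pi(w)+3,\qquad\cost(w')\le\pi(w)+2.
\end{equation}

Iterating Lemma \ref{lem_descent} yields the main bounds.

\begin{thm}\label{thm_bound}
Let $G$ be connected, $N=\dstab I(G)$ and $t<N$.
\begin{enumerate}
\item If $G$ is not bipartite, then $N\le2t+3d_t(G)-2$.
\item If $G$ is bipartite, then $N\le t+3d_t(G)-3$ for $t\ge2$, and $N\le3d_1(G)-1$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $w=(D,j)$ be a witness of value $v=d_t(G)$ and cost at most $t-1$. Put $\epsilon=1$ if $D=\emptyset$, and $\epsilon=0$ otherwise. If $D=\emptyset$, first enlarge $w$ once. Then apply Lemma \ref{lem_descent} until a witness $w^*$ of value $b(G)$ is reached. We have
$$N\le\cost(w^*)+1\le\pi(w^*),\qquad \pi(w^*)\le\pi(w)+\epsilon+2(v-b(G)).$$

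(1) Here $b(G)=0$, and the vertex set of $w^*$ has a non-bipartite component. If $D=\emptyset$, then $q$ passes from $0$ to a positive number in one of the applications of Lemma \ref{lem_descent}. By the last assertion of that lemma, the term $\epsilon$ can be omitted. Since $q(D)\le\mu(D)\le t-1$, we get
$$N\le\pi(w)+2v=\mu(D)+q(D)+3v\le2t+3v-2.$$

(2) Here $b(G)=1$ and $q(D)=0$, so $N\le\mu(D)+\epsilon+3v-2$. It remains to note that $\mu(D)+\epsilon\le\max(t-1,1)$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{main} and \ref{main_bip} and of Corollary \ref{main_all}]
The sufficient conditions were proved in Section \ref{sec_real}. Theorem \ref{main_bip}(2) is Theorem \ref{thm_bound}(2).

Let $G$ be any graph, with components $G_i$. Put $N=\dstab I(G)$, $N_i=\dstab I(G_i)$ and $\ell=b(G)$. Let $t<N$, and choose $t_i$ attaining the minimum in \eqref{eq_union}. If $t_i\ge N_i$, then $N_i-1\le t_i-1$. By \eqref{eq_union_dstab}, at least one index has $t_i<N_i$. For such an index $d_{t_i}(G_i)-b(G_i)\ge1$, and Theorem \ref{thm_bound} gives both
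\begin{align*}
N_i-1&\le2(t_i-1)+3d_{t_i}(G_i)-1,\\
N_i-1&\le2(t_i-1)+4\big(d_{t_i}(G_i)-b(G_i)\big).
\end{align*}
Summing over all $i$, we obtain
$$N\le2t+3d_t(G)-2\quad\text{and}\quad N\le2t+4(d_t(G)-\ell)-1.$$
These are Theorem \ref{main}(2) and the necessary condition in Corollary \ref{main_all}. For $t=1$ the first inequality says that $N\le3d_1(G)$. This also holds when $N=1$, because $d_1(G)\ge1$.
\end{proof}

\begin{rem}
Let $G$ be connected and bipartite, and let $t<\dstab I(G)$. Then $\pi=\cost+\val$, so \eqref{eq_step} gives a $u>t$ with
$$d_u(G)<d_t(G)\quad\text{and}\quad u-t\le d_t(G)-d_u(G)+3.$$
Thus every long plateau has to be paid for by a comparable drop. In particular, the factor $2$ in Theorem \ref{main_bip}(1) cannot be replaced by a number smaller than $1$.
\end{rem}

We turn to sharpness. The following graphs prove Theorem \ref{sharp}(2).

\begin{exm}\label{exm_sharp}
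Let $t\ge2$ and $v\ge1$. Take $t-1$ disjoint triangles and attach a leaf to each of their vertices. Add a path $y_1,\ldots,y_{3v+1}$, and join $y_1$ to one vertex of each triangle. Call this graph $G$.

The triangles together with $y_3,y_6,\ldots,y_{3v}$ form a dominating set of cost $t-1$ and value $v$. Hence $d_t(G)\le v$.

A witness of value $0$ is a dominating set $D$ without bipartite components. Such a set contains every vertex adjacent to a leaf, so it contains the triangles and $y_{3v}$. The component of $y_{3v}$ contains an odd cycle, so $y_1,\ldots,y_{3v}\in D$, and $D$ is connected. Let $J$ consist of the $3v-1$ edges of the path $y_1,\ldots,y_{3v}$, the $t-1$ edges from $y_1$ to the triangles, and one edge of each triangle. Any set of edges with the same vertices of odd degree differs from $J$ by a union of triangles, so it is not smaller than $J$. Therefore $\mu(D)\ge2t+3v-3$, and $\dstab I(G)\ge2t+3v-2$.

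Comparing with Theorem \ref{thm_bound}(1), we find that $d_t(G)=v$ and $\dstab I(G)=2t+3v-2$. For $t=3$ and $v=1$, this is a graph on $16$ vertices with $d_3=d_4=d_5=d_6=1$ and $d_7=0$.
\end{exm}

It remains to determine how long the last plateau of a depth function can be.

\begin{prop}\label{prop_plateau}
Let $G$ be connected and non-bipartite, with $N=\dstab I(G)$. Assume that $3\le t<N$ and $d_t(G)=d_{N-1}(G)=v\ge2$. Then $N\le2t+v-1$.
\end{prop}
\begin{proof}
Put $c=t-1\ge2$, and suppose that $N\ge2t+v$. A witness of value less than $v$ has cost at least $N-1$. Hence
\begin{equation}\label{eq_star}
\text{no witness has value less than $v$ and cost at most $2c+v$.}
\end{equation}
Let $w=(D,j)$ have value $v$ and cost at most $c$. Then $\pi(w)\le c+q(D)+v\le2c+v$. An enlargement of $w$ has cost at most $\pi(w)$, so it has value $v$. By Lemma \ref{lem_enlarge}, a vertex outside $D$ with a neighbour in a bipartite component of $D$ has no neighbour in any other component.

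If $q(D)=0$, then \eqref{eq_step} gives a witness of smaller value and of cost at most $c+v+2\le2c+v$, against \eqref{eq_star}. So $q(D)\ge1$.

\smallskip
\noindent\textbf{Case 1.} $j=0$. Then $D$ has $v\ge2$ bipartite components. Let $B$ be one of them. A shortest path from $B$ to $D\setminus B$ has two inner vertices $x,y$, with $x$ adjacent to $B$. Enlarging at $x$ and then at $y$ lowers the value.

The resulting set is disconnected. Indeed, if $y$ has a neighbour in a bipartite component of $D$, then the non-bipartite components are untouched. If it has none, then the bipartite components other than $B$ are untouched. So the cost is at most $(\pi(w)+2)-2\le2c+v$, against \eqref{eq_star}.

\smallskip
\noindent\textbf{Case 2.} $j>0$. Let $H_1,\ldots,H_m$ be the components of $H=G-N[D]$. By the K\"unneth formula, $j=j_1+\cdots+j_m$, where $j_k\ge1$ and $(\emptyset,j_k)$ is a witness of $H_k$.

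Suppose that $j_k>b(H_k)$ for some $k$. By \eqref{eq_step}, $H_k$ has a witness of value less than $j_k$ and of cost at most $j_k+2$. Adding its vertex set to $D$ gives a witness of $G$ of value less than $v$ and of cost at most $c+v+2\le2c+v$, against \eqref{eq_star}. Hence every $H_k$ is bipartite and has $j_k=1$. As $\Ind(H_k)$ is disconnected, $H_k$ is complete bipartite. Also $m=j$.

Choose $x\in V(H_1)$ with a neighbour $y\in N(D)\setminus D$. An enlargement of $w$ at $y$ keeps the value, so its set $\sigma$ is empty. Thus $(D\cup\{y\},j)$ is a witness of value $v$. The vertex $y$ has neighbours in only one component of $D$, or only in non-bipartite ones. So it has neighbours in at most $c$ components, and $\mu(D\cup\{y\})\le2c$.

Since $\H_{j-1}(\Ind(H-N(y)))\ne0$, both sides of every $H_k$ contain a vertex outside $N(y)$. Pick such a vertex $x'$ of $H_1$ on the side opposite to $x$. Then $x$ and $x'$ dominate $H_1$, and they form a pendant path at $y$. Hence $(D\cup\{y,x,x'\},j-1)$ is a witness of value $v-1$ and of cost at most $2c+2\le2c+v$. This contradicts \eqref{eq_star}.
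\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Part (2) is Example \ref{exm_sharp}. In part (1), the bound on $N$ is necessary by Proposition \ref{prop_plateau} if $v\ge2$, and by Theorem \ref{thm_bound}(1) if $v=1$.

Conversely, assume that $N\le2t+v-1$. Define $f(s)=N+v$ for $s<t$, $f(s)=v$ for $t\le s<N$, and $f(s)=0$ for $s\ge N$. Then Theorem \ref{thm_real} applies to $f$. The only remaining case is $v=1$ and $N=2t+1$, which is covered by Example \ref{exm_sharp}.
\end{proof}

\end{document}
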